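\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}

\title{Bohr Sets in Sumsets: One Cell for All Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact or discrete abelian group be partitioned into $r$ measurable sets. We show that there is a cell $A$ such that, for every continuous endomorphism $\psi$, the set $A-A+\psi(A)$ contains $\psi(B)$, where $B$ is a Bohr set of rank at most $6r^22^r$ and radius $2^{-O(r^4)}$. These bounds are independent of the partition and of $\psi$, and the rank is optimal up to a factor $O(r^2)$. The result extends to $\phi(A)-\phi(A)+\psi(A)$ when the image of $\phi$ has bounded index. In $\Z$ we determine exactly which families of coefficients admit bounds independent of the partition. We also obtain versions of the density theorem and the monochromatic counting theorem of Le and L\^e with no commutativity assumption. The first needs no index assumption, and the second keeps only the one known to be necessary.
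\end{abstract}

\section{Introduction and statements of results}

Let $G$ be an abelian topological group. Given a finite family $\Lambda$ of continuous characters of $G$ and $\eta>0$, we call
\[
B(\Lambda;\eta)=\{x\in G:\ |\gamma(x)-1|<\eta \text{ for every }\gamma\in\Lambda\}
\]
a \emph{Bohr set} of \emph{rank} $|\Lambda|$ and \emph{radius} $\eta$. It is a Bohr-$(k,\eta)$ set if $|\Lambda|\le k$. For $A\subseteq G$ and $s\in\Z$, the symbol $sA$ denotes the dilate $\{sa:a\in A\}$.

Bogolyubov \cite{Bog} proved that $A+A-A-A$ contains a Bohr set whenever $A\subseteq\Z$ has positive upper Banach density. Two summands come close: by F\o lner's theorem \cite{Fol}, $A-A$ contains a Bohr set apart from a set of density zero. K\v r\'\i\v z \cite{Kriz} showed that this exceptional set can really occur. Three summands suffice if the coefficients add up to zero, as Bergelson and Ruzsa \cite{BR} proved.

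\subsection{Partition results in $\Z$}

For partitions, the subject is driven by the following question, popularized by Katznelson \cite{Kat} and Ruzsa.

\begin{question}\label{q:kat}
Does every finite partition of $\Z$ have a cell $A$ for which $A-A$ contains a Bohr set?
\end{question}

Le and L\^e \cite[Theorem 1.4]{LL} approached it by adding a sparse third summand $sA$. They proved two statements. For each fixed $s\neq0$, some cell $A$ has a Bohr set in $A-A+sA$, with parameters depending on $s$ and on the number of cells. There is also one cell that works for all $s$, but then their argument gives no control of the parameters. In the remark after \cite[Proposition 5.2]{LL} they ask whether the underlying dependence on the partition is necessary.

For the rank and radius, it is not. After rescaling by $s$, the dependence on $s$ disappears as well.

\begin{theorem}\label{th:Z}
There is an absolute constant $C$ for which the following statements hold.
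\begin{enumerate}
\item[(a)] Every partition $\Z=\bigcup_{i=1}^rA_i$ has a cell $A$ with this property: for each $s\in\Z\setminus\{0\}$ there is a Bohr-$(6r^22^r,2^{-Cr^4})$ set $B$ such that
\[
A-A+sA\supseteq sB.
\]
\item[(b)] If $r\ge7$, then the rank in {\rm(a)} cannot be replaced by a number smaller than $2^{\lfloor (r-7)/3\rfloor}$, even if the radius is replaced by an arbitrary positive function of $r$.
\end{enumerate}
\end{theorem}

L\^e and Wathodkar showed that one cell works for all the sumsets $s_1A-s_1A+s_2A$ with $s_1,s_2\ne0$ (see \cite[Section 1.5]{BGLL}). In that generality the parameters do have to depend on the partition. The next theorem locates the boundary.

\begin{theorem}\label{th:class}
Let $r\ge2$, and let $\mathcal S$ be a nonempty set of pairs $\mathbf s=(s_1,s_2)$ of nonzero integers. The following are equivalent.
\begin{enumerate}
\item[(i)] There are functions $k,\eta:\mathcal S\to(0,\infty)$ such that every partition of $\Z$ into $r$ sets has a cell $A$ for which $s_1A-s_1A+s_2A$ contains a Bohr-$(k(\mathbf s),\eta(\mathbf s))$ set for all $\mathbf s\in\mathcal S$.
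\item[(ii)] The fractions $s_2/s_1$ with $\mathbf s\in\mathcal S$, written in lowest terms, have bounded denominators.
\end{enumerate}
\end{theorem}

We do not answer Question~\ref{q:kat}. Our proofs make essential use of the third summand.

\subsection{Results in compact and discrete groups}

All homomorphisms below are continuous. Le and L\^e \cite[Theorem 1.5]{LL} found Bohr sets in $\phi(A)-\phi(A)+\psi(A)$ for partitions of compact groups, assuming that $\phi$ and $\psi$ commute and have images of finite index. Griesmer, Le and L\^e \cite{GLL} treated discrete groups. In both results the cell depends on $(\phi,\psi)$, and the parameters depend on both indices. Bienvenu, Griesmer, Le and L\^e \cite{BGLL} later showed that a central set in a discrete group works for all pairs with images of finite index, commuting or not. That theorem gives no bounds in terms of the number of cells.

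Our main result gives a single cell together with uniform bounds, and it places no condition on $\psi$.

\begin{theorem}\label{th:main}
For all $r,m\ge1$ there is $\eta=\eta(r,m)>0$ such that the following holds with
\[
k=(6r^2+\log_2m)\,2^r.
\]
Let $G$ be a compact or discrete abelian group, and let $G=\bigcup_{i=1}^rA_i$ be a measurable partition. Then there is a cell $A$ such that, for all homomorphisms $\phi,\psi:G\to G$ with $[G:\phi(G)]\le m$, some Bohr-$(k,\eta)$ set $B$ satisfies
\begin{equation}\label{eq:main}
\phi(A)-\phi(A)+\psi(A)\supseteq\psi(B).
\end{equation}
If the conclusion is required only for $\phi=\mathrm{Id}$, one can take $k=6r^22^r$ and $\eta=2^{-Cr^4}$.

For $r\ge2$, the statement is false for every $k<2^{r-2}$ and every $\eta>0$. This is so even when $\phi=\mathrm{Id}$ and $\psi$ ranges over a commuting family of automorphisms.
\end{theorem}

\begin{remark}\label{rem:image}\leavevmode
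\begin{itemize}
\item The set $\psi(B)$ contains a Bohr set of the group $\psi(G)$ with parameters depending only on $r$ and $m$. Indeed, if $B=B(\Lambda;\eta)$ and $X=\psi(B(\Lambda;\eta/4))$, then $\psi(B)\supseteq X+X-X-X$. By \eqref{eq:size} below, the density of $X$ in $\psi(G)$ is bounded from below, so the Bogolyubov--F\o lner theorem applies. When $\psi(G)$ has finite index, this gives a Bohr set of $G$; compare \cite[Lemma 2.10]{LL}.
\item Some cell is selected for infinitely many $m$. It works for all pairs with images of finite index, so Theorem~\ref{th:main} contains the partition statements quoted above.
\item In a field, nonzero dilations preserve the rank and radius of Bohr sets. Thus every $r$-cell partition of a field, regarded as a discrete group, has a cell $A$ such that $aA-aA+bA$ contains a Bohr-$(6r^22^r,2^{-Cr^4})$ set for all $a,b\ne0$.
\item By Theorem~\ref{th:class}, the restriction on $\phi$ cannot be dropped.
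\end{itemize}
\end{remark}

For sets of positive measure, no index has to be controlled.

\begin{theorem}\label{th:density}
Let $G$ be a compact abelian group, and let $\phi_1,\phi_2,\phi_3:G\to G$ be homomorphisms with $\phi_1+\phi_2+\phi_3=0$. If $A\subseteq G$ has measure at least $\delta>0$, then
\[
\phi_1(A)+\phi_2(A)+\phi_3(A)
\]
contains a Bohr-$(k,\eta)$ set of the group $H=\phi_1(G)\cap\phi_2(G)\cap\phi_3(G)$, where $k$ and $\eta$ depend only on $\delta$.
\end{theorem}

When the three images have finite index, so does $H$, and we recover \cite[Theorem 1.6]{LL} without its commutativity assumption. Together with Theorem~\ref{th:main}, this answers \cite[Question 6.2]{LL}. One cannot replace $H$ by the intersection of two of the images. To see this, take the triple $(\mathrm{Id},-\mathrm{Id},0)$ on $\F_2^n$ and the sets in \cite[Theorem 9.4]{Green}.

\subsection{Counting linear patterns}

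Le and L\^e \cite[Theorem 1.11]{LL} counted monochromatic patterns
\[
\{\psi(y),\ x,\ x+\phi_1(y),\ \dots,\ x+\phi_\ell(y)\}
\]
when all the maps commute and have images of finite index. They observed that the index condition on $\psi$ is necessary, and they left open whether the other assumptions are. None of the others is needed, and once again one cell serves for all choices of maps.

\begin{theorem}\label{th:count}
For all $r,\ell,m\ge1$ there is $c>0$ with the following property. Every measurable $r$-cell partition of a compact abelian group $G$ has a cell $A$ such that
\begin{equation}\label{eq:count}
\int_Y\int_G1_A(\psi(y))\,1_A(x)\prod_{j=1}^\ell1_A(x+\phi_j(y))\,d\mu_G(x)\,d\mu_Y(y)\ge c
\end{equation}
for every compact abelian group $Y$ and all homomorphisms $\psi,\phi_1,\dots,\phi_\ell:Y\to G$ with $[G:\psi(Y)]\le m$.
\end{theorem}

The proof of Theorem~\ref{th:main} does not use Theorem~\ref{th:count}. It combines a local form of F\o lner's argument with an iteration over the cells. Iterations of this kind with Bohr sets appear in work of Cwalina and Schoen \cite{CS} and of Sanders \cite{San}. We carry ours out on the dual group. To a popular cell we attach a probability measure on characters which gives mass at least $1/r$ to a box of bounded size. Composing characters with a homomorphism preserves this property, which is why $\psi$ costs nothing beyond a doubling of the rank.

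Theorems~\ref{th:density} and~\ref{th:count} rest on the density Hales--Jewett theorem, so the constants we obtain in them are poor.

\medskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} gathers facts about Bohr sets, kernels, positive definite functions and homomorphisms. We prove Theorem~\ref{th:main} in Section~\ref{sec:part}, and Theorems~\ref{th:density} and~\ref{th:count} in Section~\ref{sec:dens}. Section~\ref{sec:Z} treats the integers, and Section~\ref{sec:open} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[t]=\{1,\dots,t\}$ and $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta\in\T=\R/\Z$ to $0$. Compact groups are Hausdorff, measurable means Borel, and cells of a partition may be empty.

If $G$ is compact, $\mu=\mu_G$ is its Haar probability measure. If $G$ is discrete, we fix a translation-invariant mean on the bounded functions on $G$, denote it by $\int f\,d\mu$, and put $\mu(E)=\int1_E\,d\mu$. In both cases the Cauchy--Schwarz inequality holds and the characters are orthonormal. The dual group $\Gamma$ is written additively.

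\subsection{Bohr sets and boxes}

Cut the circle into $\lceil2\pi/\eta\rceil$ equal half-open arcs, and classify the points of $G$ by the arcs containing their images under the characters in $\Lambda$. Each class has a translate inside $B(\Lambda;\eta)$, so
\begin{equation}\label{eq:size}
\mu(B(\Lambda;\eta))\ge\lceil2\pi/\eta\rceil^{-|\Lambda|}.
\end{equation}

For a list $\Lambda=(\lambda_1,\dots,\lambda_d)$ of characters and an integer $N\ge1$, define the \emph{box}
\[
Q(\Lambda,N)=\{n_1\lambda_1+\dots+n_d\lambda_d:\ n_j\in\Z,\ |n_j|\le N\}.
\]
For the empty list this is $\{0\}$. The triangle inequality gives
\begin{equation}\label{eq:box}
|\gamma(u)-1|\le dN\eta\qquad\text{for }\gamma\in Q(\Lambda,N),\ u\in B(\Lambda;\eta).
\end{equation}

\subsection{Kernels}

For a nonempty finite set $F\subseteq\Gamma$, put
\[
P_F=|F|^{-1/2}\sum_{\gamma\in F}\gamma,
\qquad
K_F=|P_F|^2=\sum_{\chi\in F-F}\frac{|F\cap(F+\chi)|}{|F|}\,\chi,
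\]
where the sums are sums of functions on $G$. Then $K_F\ge0$ and $\int K_F\,d\mu=1$. The next lemma is a dual form of Bourgain's choice of a regular radius \cite{Bou}.

\begin{lemma}\label{lem:kernel}
Let $|\Lambda|=d$, let $N,r\ge1$, and set $J=(128r(d+1))^2$. There is a nonempty set $F\subseteq Q(\Lambda,JN)$ such that
\begin{equation}\label{eq:kernel}
\int|\gamma-1|^2K_F\,d\mu\le\frac1{16r}\qquad\text{for all }\gamma\in Q(\Lambda,N).
\end{equation}
\end{lemma}

\begin{proof}
Write $Q_j=Q(\Lambda,jN)$ and $\epsilon=1/(32r)$. The box $Q_J$ is covered by $J^d$ translates of $Q_1$. Moreover,
\[
(J-1)\log(1+\epsilon)\ge J\epsilon/4\ge d\sqrt J\ge d\log J.
\]
Hence $|Q_{j+1}|\le(1+\epsilon)|Q_j|$ for some $1\le j<J$. Take $F=Q_j$. If $\gamma\in Q_1$, then $F$ and $F+\gamma$ both lie in $Q_{j+1}$, so $|F\cap(F+\gamma)|\ge(1-\epsilon)|F|$. The integral in \eqref{eq:kernel} equals $2-2|F\cap(F+\gamma)|/|F|$, which is at most $2\epsilon$.
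\end{proof}

\subsection{Positive definite functions}

For a finite Radon measure $\tau$ on $\Gamma$, write $\check\tau(x)=\int\gamma(x)\,d\tau(\gamma)$. By Bochner's theorem \cite{Rud}, every continuous positive definite function $p$ on $G$ is $\check\tau$ for a unique positive $\tau$, called its \emph{spectral measure}. We need the following form of Wiener's lemma.

\begin{lemma}\label{lem:wiener}
Let $\tau$ be a positive measure on $\Gamma$ of mass at most $1$. For every nonempty finite $F\subseteq\Gamma$ and every $u\in G$,
\[
\int K_F(z)\,|\check\tau(u-z)|^2\,d\mu(z)\le\sup_{\gamma\in\Gamma}\tau(\gamma+F-F).
\]
\end{lemma}

\begin{proof}
Every finite measure $\lambda$ on $\Gamma$ satisfies $\int\check\lambda\,d\mu=\lambda(\{0\})$. For compact $G$, the group $\Gamma$ is discrete and we integrate term by term. For discrete $G$, we may assume that $\lambda(\{0\})=0$. The action of $G$ on $L^2(|\lambda|)$ by multiplication then has no nonzero invariant vector. By the mean ergodic theorem, some convex combinations of translates of $\check\lambda$ are uniformly as small as we like, so the mean vanishes.

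Apply this to translates of the convolution of $\tau$ with its reflection. We get
\[
\int|\check\tau|^2\,\overline\chi\,d\mu=\sum_{\gamma}\tau(\{\gamma\})\,\tau(\{\gamma+\chi\})\qquad(\chi\in\Gamma).
\]
Since $|\check\tau|$ is even, the integral in the lemma equals $\int K_F(z+u)|\check\tau(z)|^2\,d\mu(z)$. The Fourier coefficients of $K_F(\cdot+u)$ are supported on the symmetric set $F-F$ and have modulus at most $1$. The integral is therefore at most $\sum_\gamma\tau(\{\gamma\})\,\tau(\gamma+F-F)$.
\end{proof}

\subsection{Homomorphisms}

\begin{lemma}\label{lem:lattice}
For all $d,M,m$ there is $M'$ with the following property. If $|\Lambda|=d$ and $\phi:G\to G$ is a homomorphism with $[G:\phi(G)]\le m$, then
\[
\{\gamma\in\Gamma:\ \gamma\circ\phi\in Q(\Lambda,M)\}\subseteq Q(\Lambda',M')
\]
for some list $\Lambda'$ with $|\Lambda'|\le d+\log_2m$. If $\phi=\mathrm{Id}$, we can take $\Lambda'=\Lambda$ and $M'=M$.
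\end{lemma}

\begin{proof}
Let $X$ be the set of $n\in\{-M,\dots,M\}^d$ for which $n\cdot\Lambda=\sum n_j\lambda_j$ has the form $\gamma\circ\phi$. The subgroup of $\Z^d$ generated by $X$ has a basis $b_1,\dots,b_e$ with $e\le d$. There are only finitely many possible sets $X$. We may therefore choose the basis so that the coordinates of all members of $X$ are bounded in terms of $d$ and $M$.

Choose $\gamma_j$ with $\gamma_j\circ\phi=b_j\cdot\Lambda$. Each $\gamma$ in the statement differs from a bounded integer combination of the $\gamma_j$ by a character trivial on $\phi(G)$. Such characters form a group of order at most $m$. That group has a generating set of size at most $\log_2m$, and coefficients of size at most $m$ suffice to represent its elements. Let $\Lambda'$ consist of these generators and the $\gamma_j$.
\end{proof}

\section{Bohr sets and partitions}\label{sec:part}

\subsection{From a popular cell to a spectral measure}

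In the next lemma, $A$ may have very small measure. Only its mass with respect to the kernel matters.

\begin{lemma}\label{lem:attach}
Let $\phi,\psi:G\to G$ be homomorphisms, with $\phi(G)$ of finite index. Suppose that $\int1_AK_F\,d\mu\ge1/r$. Then there is a probability measure $\tau$ on $\Gamma$ such that
\begin{equation}\label{eq:support}
\check\tau(x)\ne0\quad\Longrightarrow\quad\psi(x)\in\phi(A)-\phi(A)
\end{equation}
and
\begin{equation}\label{eq:mass}
\tau\big(\{\gamma\circ\psi:\ \gamma\in\Gamma,\ \gamma\circ\phi\in F-F\}\big)\ge1/r.
\end{equation}
\end{lemma}

\begin{proof}
If $G$ is compact, replace $A$ by a $\sigma$-compact subset of the same measure, so that $D=\phi(A)$ is measurable. Let $H=\phi(G)$, and let $\nu$ be the image of $\mu$ under $\phi$. This is the Haar probability measure on $H$, or an invariant mean on $H$.

Split $F$ into classes $F_1,\dots,F_q$ according to the restrictions of its members to $\ker\phi$. The function $1_D\circ\phi\ge1_A$ is invariant under $\ker\phi$, so it is orthogonal to every character that is nontrivial on $\ker\phi$. Consequently
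\[
\frac1r\le\int(1_D\circ\phi)K_F\,d\mu=\sum_{j=1}^q\frac{|F_j|}{|F|}\int(1_D\circ\phi)K_{F_j}\,d\mu.
\]
Fix $j$ for which the last integral is at least $1/r$, and fix $\gamma_0\in F_j$. The members of $F_j-\gamma_0\subseteq F-F$ are trivial on $\ker\phi$. Hence $F_j-\gamma_0=\{\chi\circ\phi:\chi\in E\}$ for a finite set $E$ of characters of $H$.

Put $f=1_DP_E$. In the Hilbert space associated with $\nu$,
\[
a:=\|f\|^2=\langle f,P_E\rangle=\int(1_D\circ\phi)K_{F_j}\,d\mu\ge\frac1r.
\]
The function
\[
p(x)=a^{-1}\langle f(\cdot+x),f\rangle\qquad(x\in H)
\]
is continuous and positive definite. It equals $1$ at $0$ and vanishes outside $D-D$.

Write $f=f_1+f_2$, where $f_1$ is the orthogonal projection of $f$ onto the span of $E$. This span is translation invariant, so
\[
a\,p(x)=\sum_{\chi\in E}|\langle f,\chi\rangle|^2\chi(x)+\langle f_2(\cdot+x),f_2\rangle.
\]
The last term is positive definite. Therefore the spectral measure of $p$ gives $E$ mass at least
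\[
\|f_1\|^2/a\ge|\langle f,P_E\rangle|^2/a=a.
\]

The subgroup $H$ is open, so the extension of $p$ by zero is continuous and positive definite on $G$. Let $\sigma$ be its spectral measure. By uniqueness, restricting characters to $H$ sends $\sigma$ to the spectral measure of $p$. Thus $\sigma(\{\gamma:\gamma\circ\phi\in F-F\})\ge1/r$. Let $\tau$ be the image of $\sigma$ under $\gamma\mapsto\gamma\circ\psi$. Then \eqref{eq:mass} holds, and \eqref{eq:support} follows from $\check\tau=\check\sigma\circ\psi$.
\end{proof}

\subsection{A Bohr set or an increase in mass}

The next lemma is used when a cell that already carries a measure becomes popular again.

\begin{lemma}\label{lem:dich}
Let $Q=Q(\Lambda,N)$ with $|\Lambda|\le k$, where $k\ge1$, and let $F$ satisfy \eqref{eq:kernel}. Suppose that $\int1_AK_F\,d\mu\ge1/r$. Let $\tau$ be a probability measure satisfying \eqref{eq:support}, with $t=\tau(Q)>0$. Then at least one of the following holds.
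\begin{enumerate}
\item[(a)] $\phi(A)-\phi(A)+\psi(A)\supseteq\psi(B)$, where $B=B(\Lambda;1/(4kN))$.
\item[(b)] There is $\gamma\in\Gamma$ with $\tau\big((\gamma+F-F)\setminus Q\big)>t^2/(5r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (b) fails. Put $a=\int1_AK_F\,d\mu$, fix $u\in B$, and consider
\[
R=\int1_A(z)K_F(z)\,\check\tau(u-z)\,d\mu(z).
\]
Write $R=R_0+R_1$, where the two terms come from the restrictions $\tau_0$ and $\tau_1$ of $\tau$ to $Q$ and to $\Gamma\setminus Q$.

For $\gamma\in Q$ we have $|\gamma(u-z)-1|\le|\gamma(u)-1|+|\gamma(z)-1|$. By \eqref{eq:box}, \eqref{eq:kernel} and the Cauchy--Schwarz inequality,
\[
\int1_A(z)K_F(z)\,|\gamma(u-z)-1|\,d\mu(z)\le\frac a4+\sqrt{\frac a{16r}}\le\frac a2.
\]
Summing over the finite set $Q$ with weights $\tau(\{\gamma\})$ gives $\operatorname{Re}R_0\ge at/2$.

By the Cauchy--Schwarz inequality, Lemma~\ref{lem:wiener} and the failure of (b),
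\[
|R_1|^2\le a\int K_F(z)\,|\check\tau_1(u-z)|^2\,d\mu(z)\le\frac{at^2}{5r}\le\frac{a^2t^2}5.
\]
Hence $R\ne0$, and some $z\in A$ has $\check\tau(u-z)\ne0$. Now \eqref{eq:support} shows that $\psi(u)-\psi(z)\in\phi(A)-\phi(A)$. This proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[The upper bound]
If no cell has the required property, each $A_i$ has an admissible pair $(\phi_i,\psi_i)$ for which \eqref{eq:main} fails for every Bohr-$(k,\eta)$ set. It is therefore enough to assign an arbitrary admissible pair to each cell and to show that some cell satisfies \eqref{eq:main} for its own pair.

We construct an increasing sequence of boxes $Q=Q(\Lambda,N)$. Some indices will be \emph{marked}. A marked index $i$ carries a probability measure $\tau_i$ which satisfies \eqref{eq:support} for $(A_i,\phi_i,\psi_i)$ and has $\tau_i(Q)\ge1/r$. Once chosen, $\tau_i$ never changes. Initially $\Lambda$ is empty, $N=1$, and no index is marked.

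At each step, take $J$ and $F$ from Lemma~\ref{lem:kernel}, so that $F-F\subseteq Q(\Lambda,2JN)$. Choose $i$ with $\int1_{A_i}K_F\,d\mu\ge1/r$.

\smallskip
\noindent\emph{Case 1: $i$ is unmarked.}
Mark it, and let $\tau_i$ be given by Lemma~\ref{lem:attach}. Apply Lemma~\ref{lem:lattice} to $\phi_i$ with $M=2JN$, obtaining $\Lambda'$ and $M'$. Append to $\Lambda$ the characters $\lambda\circ\psi_i$ with $\lambda\in\Lambda'$, and replace $N$ by $\max(N,M')$. By \eqref{eq:mass}, the new box has $\tau_i$-mass at least $1/r$. The length $d$ of $\Lambda$ becomes at most $2d+\log_2m$.

\smallskip
\noindent\emph{Case 2: $i$ is marked.}
Put $t=\tau_i(Q)$. If alternative (b) of Lemma~\ref{lem:dich} fails for $\tau_i$, stop. Otherwise append its character $\gamma$ to $\Lambda$, and replace $N$ by $2JN$. The new box contains both $Q$ and $\gamma+F-F$, so its $\tau_i$-mass $t'$ exceeds $t+t^2/(5r)$. It follows that
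\[
\frac1t-\frac1{t'}>\frac1{5r+t}\ge\frac1{6r}.
\]

\smallskip
For a marked index, $1/\tau_i(Q)$ lies in $[1,r]$ and never increases. Each index therefore causes at most $6r(r-1)$ enlargements in Case~2, and at most one in Case~1. The process stops after at most $6r^3$ enlargements.

To bound the rank, consider the $j$-th index to be marked. Apart from doubling the length, it adds at most $6r^2+\log_2m$ characters in total. These additions are followed by at most $r-j$ doublings. Hence, at all times,
\[
|\Lambda|\le(6r^2+\log_2m)\sum_{j=1}^r2^{r-j}\le k.
\]
Each new value of $N$ is bounded in terms of the previous one, $r$ and $m$. So $N\le N_0(r,m)$ throughout. When the process stops, Lemma~\ref{lem:dich}(a) gives \eqref{eq:main} for $A_i$ and its pair, with $\eta=1/(4kN_0)$.

If every $\phi_i$ is the identity, then each enlargement multiplies $N$ by at most $2J\le2^{O(r)}$. In this case $N_0\le2^{O(r^4)}$, which gives the stated radius.
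\end{proof}

\begin{proof}[The lower bound]
Put $t=r-2$. Let $G=\F_2^{2^t}$, with coordinates $x_I$ indexed by the subsets $I\subseteq[t]$. Define commuting automorphisms $\psi_1,\dots,\psi_t$ by $(\psi_jx)_I=x_{I\triangle\{j\}}$, and let
\[
V_j=\{x:\ x_I=0\text{ for all }I\subseteq[j]\}\qquad(0\le j\le t).
\]
Then $V_0$ is a hyperplane, $V_t=\{0\}$, and $V_j=V_{j-1}\cap\psi_j^{-1}(V_{j-1})$. Partition $G$ into the $r$ sets
\[
G\setminus V_0,\quad V_0\setminus V_1,\quad\dots,\quad V_{t-1}\setminus V_t,\quad V_t.
\]
For $A=G\setminus V_0$ we have $0\notin A-A+A$. For $A=V_{j-1}\setminus V_j$, the set $A-A$ lies in $V_{j-1}$ while $\psi_j(A)$ is disjoint from $V_{j-1}$. Thus $0\notin A-A+\psi_j(A)$. The only possible choice is $A=\{0\}$, and taking $\psi=\mathrm{Id}$ forces $B=\{0\}$. A Bohr set of rank $k$ in $G$ contains a subspace of codimension at most $k$. Hence $k\ge2^t$.
\end{proof}

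\section{Linear patterns and sets of positive measure}\label{sec:dens}

All groups in this section are compact and abelian.

\subsection{A uniform counting lemma}

The density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK} states that for all $\epsilon>0$ and $\ell\ge1$ there is $n$ such that every subset of $\{0,\dots,\ell\}^n$ of density at least $\epsilon$ contains a combinatorial line. Such a line consists of $\ell+1$ words which agree outside a nonempty set $W\subseteq[n]$ and take the constant values $0,\dots,\ell$ on $W$. The following consequence uses the averaging argument of Varnavides \cite{Var}.

\begin{lemma}\label{lem:dhj}
For $\delta\in(0,1]$ and $\ell\ge1$ there is $c_0(\delta,\ell)\in(0,\delta]$ with the following property. If $\Phi_1,\dots,\Phi_\ell:Y\to X$ are homomorphisms and $E\subseteq X$ has measure at least $\delta$, then
\[
\int_Y\int_X1_E(x)\prod_{j=1}^\ell1_E(x+\Phi_j(y))\,d\mu_X(x)\,d\mu_Y(y)\ge c_0(\delta,\ell).
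\]
\end{lemma}

\begin{proof}
Take $n$ for $\epsilon=\delta/2$, and put $\Phi_0=0$. Choose $x\in X$ and $y_1,\dots,y_n\in Y$ independently according to Haar measure. For each word $w$, the point $x_w=x+\sum_h\Phi_{w_h}(y_h)$ is Haar distributed. With probability at least $\delta/2$, the set $\{w:x_w\in E\}$ therefore has density at least $\delta/2$, and so contains a line.

There are fewer than $(\ell+2)^n$ lines. Hence one fixed line is contained in this set with probability at least $c_0=\delta/(2(\ell+2)^n)$. Its points are $x'+\Phi_j(y')$ for $0\le j\le\ell$, where
\[
x'=x+\sum_{h\notin W}\Phi_{w_h}(y_h),\qquad y'=\sum_{h\in W}y_h.
\]
The pair $(x',y')$ is Haar distributed on $X\times Y$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:count}}

We apply Lemma~\ref{lem:dhj} to the product of the large cells, after finding a gap between the large and the small ones. We also use the following fact. If $\beta:Y\to X$ is a homomorphism whose image has index at most $M$, then the image of $\mu_Y$ under $\beta$ is at most $M\mu_X$.

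\begin{proof}
Define a strictly decreasing sequence by
\[
\delta_0=\frac1r,\qquad\delta_{t+1}=\frac{c_0(\delta_t^{\,r},\ell)}{2rm^r},
\]
and set $c=\delta_r$. Some cell has measure at least $\delta_0$. So one of the $r$ intervals $[\delta_{t+1},\delta_t)$ with $0\le t<r$ contains none of the numbers $\mu_G(A_i)$. Fix such a $t$, and put
\[
I=\{i:\mu_G(A_i)\ge\delta_t\},\qquad c_0=c_0(\delta_t^{\,r},\ell).
\]

Suppose that for every $i\in I$ there are admissible maps $\psi_i,\phi_{i,1},\dots,\phi_{i,\ell}:Y_i\to G$ for which \eqref{eq:count} fails with $A=A_i$. Let
\[
Y=\Big\{(y_i)\in\prod_{i\in I}Y_i:\ \psi_i(y_i)\text{ does not depend on }i\Big\},
\]
and denote the common value by $\psi(y)$. Then $\psi(Y)=\bigcap_{i\in I}\psi_i(Y_i)$ has index at most $m^r$ in $G$. The projection of $Y$ to $Y_i$ has image $\psi_i^{-1}(\psi(Y))$, whose index is also at most $m^r$.

Define
\[
g_i(y_i)=\int_G1_{A_i}(x)\prod_{j=1}^\ell1_{A_i}(x+\phi_{i,j}(y_i))\,d\mu_G(x)\in[0,1].
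\]
Apply Lemma~\ref{lem:dhj} with $X=G^I$, $E=\prod_{i\in I}A_i$ and $\Phi_j(y)=(\phi_{i,j}(y_i))_{i\in I}$. It gives
\[
\int_Y\prod_{i\in I}g_i(y_i)\,d\mu_Y(y)\ge c_0.
\]
The set of $y$ for which $\psi(y)$ lies in a cell with index outside $I$ has measure at most $rm^r\delta_{t+1}=c_0/2$. Hence some $i\in I$ satisfies
\[
\int_Y1_{A_i}(\psi_i(y_i))\,g_i(y_i)\,d\mu_Y(y)\ge\frac{c_0}{2r}.
\]
The integral of the same function over $Y_i$ is then at least $c_0/(2rm^r)=\delta_{t+1}\ge c$. This contradicts the choice of the maps for $A_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:density}}

\begin{proof}
Let
\[
Y=\{y\in G^3:\ \phi_1(y_1)+\phi_2(y_2)+\phi_3(y_3)=0\}.
\]
This group contains the diagonal. So if $x\in G$ and $y\in Y$ are independent and Haar distributed, then $(x+y_1,x+y_2,x+y_3)$ is Haar distributed on $Y$. Lemma~\ref{lem:dhj}, applied to the three coordinate maps, gives $\mu_Y(Y\cap A^3)\ge c$, where $c=c_0(\delta,3)$.

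Let $L=\{v\in Y:\phi_i(v_i)\in H\text{ for }i=1,2,3\}$. By averaging, there is $y\in Y$ with
\begin{equation}\label{eq:coset}
\mu_L(\{v\in L:\ y+v\in A^3\})\ge c.
\end{equation}
For $h\in H$, let $f_i(h)\in[0,1]$ be the proportion of $v\in\phi_i^{-1}(h)$ with $y_i+v\in A$. Here the nonempty coset $\phi_i^{-1}(h)$ carries the translated Haar measure of $\ker\phi_i$.

The map $v\mapsto(\phi_i(v_i))_i$ sends $L$ onto $\{h\in H^3:h_1+h_2+h_3=0\}$, and its kernel is $\prod_i\ker\phi_i$. Thus \eqref{eq:coset} says that $f_1*f_2*f_3(0)\ge c$, where the convolution is taken on $H$.

Let $\Lambda=\{\chi\in\widehat H:|\widehat{f_1}(\chi)|\ge c/4\}$. Parseval's identity gives $|\Lambda|\le16/c^2$ and $\sum_\chi|\widehat{f_2}(\chi)\widehat{f_3}(\chi)|\le1$. For $w\in B(\Lambda;c/2)\subseteq H$, it follows that
\[
|f_1*f_2*f_3(w)-f_1*f_2*f_3(0)|\le\sup_\chi|\widehat{f_1}(\chi)|\,|\chi(w)-1|\le c/2.
\]
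So $w=h_1+h_2+h_3$ for some $h_i$ with $f_i(h_i)>0$. Choose $v_i\in\phi_i^{-1}(h_i)$ with $y_i+v_i\in A$. Since $y\in Y$, we obtain $w=\sum_i\phi_i(y_i+v_i)$.
\end{proof}

\section{Bohr sets in sumsets in $\Z$}\label{sec:Z}

Theorem~\ref{th:Z}(a) is the case $G=\Z$, $\phi=\mathrm{Id}$ of Theorem~\ref{th:main}. For part (b), we imitate the example in Section~\ref{sec:part}, using large dilations of the circle in place of the coordinate permutations.

\begin{proof}[Proof of Theorem~\ref{th:Z}(b)]
Let $t=\lfloor(r-7)/3\rfloor$ and $d=2^t$, and fix $\eta>0$. Choose an integer $M$ so large that
\[
\lceil2\pi M/\eta\rceil^{-(d-1)}>(2M)^{-d}.
\]
As $N\to\infty$, the distribution of $(\theta,N\theta,\dots,N^{d-1}\theta)$, with $\theta$ uniform on $\T$, tends weakly to Haar measure on $\T^d$. Indeed, each fixed nontrivial character has mean zero once $N$ is large. We may therefore fix an integer $N\ge2$ such that
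\[
W=\{\theta\in\T:\ \|N^j\theta\|<1/(4M)\text{ for }0\le j<d\}
\]
has measure less than $\lceil2\pi M/\eta\rceil^{-(d-1)}$.

Put $s_j=N^{2^{j-1}}$ for $j\in[t]$, and $s_I=\prod_{j\in I}s_j$ for $I\subseteq[t]$. The numbers $s_I$ are exactly $1,N,\dots,N^{d-1}$. With $\rho=2^{-t}/12$, define
\[
U_j=\{\theta\in\T:\ \|s_I\theta\|<2^{|I|}\rho\text{ for all }I\subseteq[j]\}\qquad(0\le j\le t).
\]
The following $3t+7\le r$ sets partition $\T\setminus\{1/2\}$:
\[
\big(\pm[2^{-l-1},2^{-l})\big)\setminus U_0\quad(1\le l\le t+3),\qquad
U_{j-1}\setminus U_j\quad(1\le j\le t),\qquad U_t.
\]
Pull them back to $\Z$ under $n\mapsto n\alpha$, where $\alpha$ is irrational.

Each cell $A$ of the first kind is sum-free, so $0\notin A-A+A$.

Let $A$ correspond to $U_{j-1}\setminus U_j$, and suppose that $x-y+s_jz=0$ with $x,y,z\in A$. Then $\|s_Is_jz\alpha\|<2^{|I|+1}\rho$ for every $I\subseteq[j-1]$. This puts $z\alpha$ in $U_j$, a contradiction. So $0\notin A-A+s_jA$.

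Finally, let $A$ correspond to $U_t$. Every $n\in A-A+A$ has $\|s_In\alpha\|<1/4$ for all $I$. Suppose that $B(\Lambda;\eta)\subseteq A-A+A$ with $|\Lambda|\le d-1$. If $n\in B(\Lambda;\eta/M)$, then $n,2n,\dots,Mn$ all lie in $B(\Lambda;\eta)$. A point $\theta\in\T$ whose first $M$ multiples all have norm less than $1/4$ satisfies $\|\theta\|<1/(4M)$. Hence $n\alpha\in W$. The set $W$ is a finite union of intervals, so by unique ergodicity the mean of $\{n:n\alpha\in W\}$ is the measure of $W$. This contradicts \eqref{eq:size} for $B(\Lambda;\eta/M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Suppose that all the denominators are at most $m$, and let $A$, $k$, $\eta$ be given by Theorem~\ref{th:main}. For $(s_1,s_2)\in\mathcal S$, let $g=\gcd(s_1,s_2)$, and take for $\phi$ and $\psi$ the dilations by $s_1/g$ and $s_2/g$. Multiplying \eqref{eq:main} by $g$, we obtain
\[
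s_1A-s_1A+s_2A\supseteq s_2B,
\]
where $B$ has radius $\eta$ and is defined by at most $k$ characters $n\mapsto e(\alpha_jn)$.

Consider the Bohr set of radius $\min(\eta,4/|s_2|)$ defined by the characters $n\mapsto e(\alpha_jn/s_2)$ and $n\mapsto e(n/s_2)$. Since $|e(\theta)-1|\ge4\|\theta\|$, all its members are divisible by $s_2$. It is therefore contained in $s_2B$. This proves (i).

Conversely, assume (i), and fix $\mathbf s^0\in\mathcal S$. By \eqref{eq:size}, all Bohr-$(k(\mathbf s^0),\eta(\mathbf s^0))$ sets have mean at least some $b>0$. Suppose that $s_2/s_1$ has denominator $M>1/b$ for some $(s_1,s_2)\in\mathcal S$. Partition $\Z$ into $M\Z$ and its complement.

The equation $s_1x-s_1y+s_2z=0$ forces $M\mid z$, so the complement fails for $(s_1,s_2)$. The sumset formed from the cell $M\Z$ and the pair $\mathbf s^0$ lies in $M\Z$, whose mean is $1/M<b$. So this cell fails too, contrary to (i). All denominators are therefore at most $1/b$.
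\end{proof}

\section{Open questions}\label{sec:open}

Over all groups, Theorem~\ref{th:main} shows that the best uniform rank for $A-A+\psi(A)$ is $2^{r+O(\log r)}$. Our example in $\Z$ spends two thirds of its cells on making the first interval small, and so leaves a gap.

\begin{question}
Is the best rank in Theorem~\ref{th:Z}{\rm(a)}, with a radius depending only on $r$, equal to $2^{r+o(r)}$?
\end{question}

The constants in Theorem~\ref{th:density} come from Lemma~\ref{lem:dhj}, and we do not expect them to be close to the truth.

\begin{question}
Can the rank in Theorem~\ref{th:density} be bounded by a fixed power of $\log(2/\delta)$, up to a constant factor, for arbitrary $\phi_1,\phi_2,\phi_3$ with sum zero?
\end{question}

\end{document}
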